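\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{notation*}{Notation}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A universal law for the survival and spread of \\ mutant clones in disordered tissue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The speed of a weakly advantageous clone in an epithelium has been computed when the cells form a regular lattice and follow the biased voter rule. We allow the tissue to be a stationary random graph of bounded, variable thickness, and we allow selection to be any local perturbation of reversible neutral cell replacement. Selection may depend on position and on clone frequency, and it need not be monotone. We prove a Haldane formula for the survival probability of one mutant, and we show that a surviving clone spreads as an explicit ellipse in the weak-selection limit. The two quantities obey a law in which neither the cell packing nor the update rule appears. In an isotropic tissue, the speed is asymptotic to $2\sigma^2\sqrt{\pi\lambda/\log(1/\lambda)}$, where $\sigma^2$ is the diffusivity of a neutral lineage and $\lambda$ is the total survival probability of the cells in a unit of area.
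\end{abstract}

\section{Introduction}

Many epithelial cancers develop inside a field of premalignant cells that descends from one mutant. Quantitative theories of this process, such as \cite{FLR}, take two numbers as input: the probability that a mutant establishes a clone, and the speed at which the clone expands. To compare tissues, one needs to know how these numbers depend on the arrangement of the cells and on the way they replace each other.

The standard model is the biased voter model of Williams and Bjerknes \cite{WB}, in which mutants divide faster by a factor $1+\beta$. Bramson and Griffeath \cite{BG1,BG2} proved that a surviving clone on $\Z^d$ has an asymptotic shape. Durrett, Foo and Leder \cite{DFL}, building on Durrett and Z\"ahle \cite{DZ}, studied its radius as $\beta\to0$. Foo, Gunnarsson, Leder and Storey \cite{FGLS} treated $w$ stacked copies of $\Z^2$ and found the speed
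\begin{equation}\label{eq:FGLS}
c_w(\beta)\sim p_w\sqrt{\pi w\beta/\log(1/\beta)},
\end{equation}
where $p_w$ is the probability that a daughter cell stays in the layer of its parent. They point out three idealizations: the top layer is glued to the bottom layer, one particular update rule is used, and the cells form a lattice.

In this paper we remove all three. The tissue is a random graph with irregular contacts, thickness and replacement rates, and selection is an arbitrary local perturbation of the neutral dynamics. We determine both the survival probability and the expansion of a clone. Each depends on the microscopic details through a constant that usually has no closed form. This constant cancels between them, leaving
\begin{equation}\label{eq:law}
\text{speed}\ \sim\ 2\sigma^2\sqrt{\pi\lambda/\log(1/\lambda)}
\end{equation}
in the isotropic case. Here $\sigma^2$ is the diffusivity of a neutral lineage, and $\lambda$ is the mean number of cells per unit area that would found a surviving clone if they mutated. Formula \eqref{eq:FGLS} is the case $\sigma^2=p_w/2$, $\lambda\sim w\beta$.

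Two lines of earlier work are close to ours. The first concerns lattices and homogeneous space. Cox, Durrett and Perkins \cite{CDP} derived reaction--diffusion limits for voter model perturbations on $\Z^d$, $d\ge3$. On $\Z^2$, Cox, Merle and Perkins \cite{CMP} and Cox and Perkins \cite{CP} obtained super-Brownian limits whose drifts are given by non-coalescence probabilities. Our constant $\theta$ below is modeled on these drifts. Etheridge, Freeman, Penington and Straulino \cite{EFPS} studied the logarithmic weakening of selection in the planar continuum. Foo, Gunnarsson, Leder and Sivakoff \cite{FGLSi} proved a shape theorem for death--birth updating on $\Z^d$ and posed open problems about its weak-selection limit.

The second line concerns irregular finite graphs, which can amplify or suppress selection \cite{LHN,ARS}. Their relevance to epithelia is discussed in \cite{HWDT,RP}. The general formulas of \cite{Allen,MA} give the derivative of the fixation probability at $\beta=0$ on a fixed finite graph. We take the limits in the opposite order, which is a different problem \cite{SA}. To our knowledge, neither the speed nor the survival probability was previously known on general infinite disordered tissues, even for the biased voter rule.

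The proof in \cite{FGLS} compares the dual process with a homogeneous branching random walk. That approach meets two obstacles here. A general rule has neither an additive dual nor monotonicity. Also, a random tissue contains arbitrarily large atypical patches, which can dominate the expected size of a branching random walk however rare they are. We work forward in time, using a closure estimate that is uniform over configurations and whose error is proportional to the local density of the rarer type. Atypical patches are then controlled by the fact that a site holds only one cell.

Section \ref{sec:model} defines the model and states the main result. Section \ref{sec:outline} outlines the argument in ten lemmas, and Section \ref{sec:main} deduces the theorem from them. Section \ref{sec:app} gives examples and an application to cancer initiation. The lemmas are proved in Section \ref{sec:proofs}.

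\begin{notation*}
We write $\bP,\bE$ for the law of the tissue, and $\P,\E$ for the dynamics in a given tissue. Positive constants $c,C$ may change from line to line. They may depend on the model and on parameters that have been fixed, but not on $\beta$, the realized tissue, the cell or the configuration. Terms $o(1)$ are uniform in the same sense. We write $f\sim g$ if $f/g\to1$.
\end{notation*}

\section{Model of clonal spread in disordered tissue and statement of main result}\label{sec:model}

Fix an integer $M\ge2$. Above each $z\in\Z^2$ stands a column of $w(z)\in\{1,\dots,M\}$ cells. Let $V=\{(z,i):1\le i\le w(z)\}$, and let $V_0$ be the column above the origin. In expressions such as $|x-y|$ or $x\in D\subset\R^2$, a cell stands for its planar position. Put $\cN(x)=\{y\in V:|y-x|\le M\}$. The columns are only a way of labeling cells. A sheet of cells of bounded size and thickness takes this form once the cells are grouped by the unit square containing their centers.

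A configuration $\xi\in\{0,1\}^V$ is identified with its set of mutants. The cell $x$ changes type at rate
\[
c_\beta(x,\xi)=c_0(x,\xi)+\beta h_\beta(x,\xi)\ge0,\qquad c_0(x,\xi)=\sum_y q(x,y)1\{\xi(y)\ne\xi(x)\}.
\]
Thus $q(x,y)$ is the neutral rate at which $x$ is replaced by a daughter of $y$. We call $(x,y)$ an edge if $q(x,y)>0$, and we make four assumptions.
\begin{itemize}
\item[(A1)] $q(x,y)\in\{0\}\cup[1/M,M]$, and $q(x,y)=0$ unless $y\in\cN(x)\setminus\{x\}$. Cells with $|x-y|\le1$ are joined by a path of at most $M$ edges.
\item[(A2)] There are weights $\mu(x)\in[1/M,M]$ with $\mu(x)q(x,y)=\mu(y)q(y,x)$.
\item[(A3)] $|h_\beta|\le M$. The function $h_\beta(x,\cdot)$ depends only on the types in $\cN(x)$, and vanishes when they all agree. As $\beta\to0$, $h_\beta\to h$ uniformly in $x$, $\xi$ and the tissue.
\item[(A4)] The data $(w,q,\mu,(h_\beta)_\beta)$ attached to the columns form a stationary field on $\Z^2$ with range of dependence at most $M$.
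\end{itemize}
The weight $\mu(x)$ is the reproductive value of $x$. No sign condition is placed on $h$, so the mutant may be at a disadvantage in some places or in some local configurations.

A function $F$ of the tissue and a cell is \emph{stationary} if it is unchanged when both are shifted. It is \emph{local} if it depends only on the tissue within a bounded distance of the cell. For stationary $F$, set
\[
m=\bE\sum_{x\in V_0}\mu(x),\qquad \av{F}=m^{-1}\,\bE\sum_{x\in V_0}\mu(x)F(x).
\]
The effective covariance matrix $\Sigma$ of a neutral lineage is defined by
\[
v\cdot\Sigma v=\inf_\chi\Big\langle\sum_yq(x,y)\big(v\cdot(y-x)+\chi(y)-\chi(x)\big)^2\Big\rangle,\qquad \sigma^2=\sqrt{\det\Sigma},
\]
where $\chi$ ranges over bounded, local, stationary functions. It is positive definite by Lemma \ref{l:hom}.

An \emph{observable} is a bounded, local, stationary function $f(x,\xi)$ that depends only on the types in $\cN(x)$ and vanishes when they all agree. Let $\E^0_{1/2}$ refer to the neutral process ($\beta=0$) started from independent fair coins. Lemma \ref{l:clos} shows that
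\begin{equation}\label{eq:theta}
\theta(f)=\lim_{t\to\infty}4\log t\,\big\langle\E^0_{1/2}f(\cdot,\xi_t)\big\rangle
\end{equation}
exists. The \emph{effective selection coefficient} is $\theta=\theta(g)$, where $g(x,\xi)=(1-2\xi(x))h(x,\xi)$.

We say that the clone \emph{survives} if $\xi_t\neq\varnothing$ for all $t$. Let $\Pi_\beta(x)$ be the probability of survival from $\xi_0=\{x\}$ in the given tissue, and put
\[
\lambda_\beta=\bE\sum_{x\in V_0}\Pi_\beta(x),\qquad D_\beta=\Big\{y\in\R^2:\ y\cdot\Sigma^{-1}y\le\frac{2\theta\beta}{\log(1/\beta)}\Big\}.
\]

\begin{theorem}\label{thm}
Assume (A1)--(A4) and $\theta>0$. For each $\eps>0$, the following hold for all sufficiently small $\beta$.
\begin{enumerate}
\item[(a)] With $\bP$-probability at least $1-2\beta^2$, every $x\in V_0$ satisfies
\[
\Big|\Pi_\beta(x)\Big/\frac{\theta\beta\mu(x)}{2\pi\sigma^2m}-1\Big|\le\eps .
\]
\item[(b)] For almost every tissue and every finite $\xi_0$, almost surely on survival,
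\[
\xi_t\subset(1+\eps)tD_\beta\quad\text{and}\quad|\xi_t\cap tD_\beta|\ge(1-\eps)|V\cap tD_\beta|\qquad\text{for all large }t.
\]
\end{enumerate}
Moreover $\lambda_\beta\sim\theta\beta/(2\pi\sigma^2)$ as $\beta\to0$, and (b) remains true with $D_\beta$ replaced by
\begin{equation}\label{eq:univ}
\big\{y\in\R^2:\ y\cdot\Sigma^{-1}y\le4\pi\sigma^2\lambda_\beta/\log(1/\lambda_\beta)\big\}.
\end{equation}
\end{theorem}

Part (a) is a spatial version of Haldane's formula \cite{Hal}. For $\Sigma=\sigma^2I$, the radius of \eqref{eq:univ} is \eqref{eq:law}. If $\theta<0$, the theorem applies with the types exchanged. We do not treat $\theta=0$.

The inner bound in (b) is a statement about density. We do not claim that every normal cell inside the ellipse is eliminated, or that an exact limit shape exists at fixed $\beta$ in this generality. Whenever a convex limit shape does exist, as in \cite{BG2,FGLS,FGLSi}, part (b) shows that after rescaling it converges to the ellipse.

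\section{Outline of proof of main result}\label{sec:outline}

\subsection{Duality}

We may assume that $0\le h_\beta\le C$. Indeed,
\[
c_\beta=(1-M^2\beta)c_0+\beta(h_\beta+M^2c_0),
\]
and the last bracket is nonnegative by (A1). Dividing by $1-M^2\beta$ changes time by a factor $1+o(1)$. It adds $M^2\cL\xi(x)$ to $g$, where $\cL F(x)=\sum_yq(x,y)(F(y)-F(x))$, and this term contributes nothing to \eqref{eq:theta}.

We use the usual graphical construction, with filtration $(\cF_t)$. At rate $q(x,y)$ an \emph{arrow} copies the type of $y$ to $x$. At rate $C\beta$ a \emph{mark} at $x$ flips its type with probability $h_\beta(x,\xi)/C$. Counting paths gives the following \emph{light cone bound}. For $D\ge Ct$, the probability that arrows and marks carry information to or from a given cell over distance $D$ within time $t$ is at most $Ce^{-D}$.

When $\beta=0$, types are read off by following coalescing random walks with generator $\cL$ backward in time. When $\beta>0$, the type of a cell is determined by a \emph{dependency set}, whose particles follow the arrows backward and are replaced by $\cN(y)$ at a mark at $y$. The dependency set is dual to the additive process $\xi'$ with
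\[
h'(x,\xi)=C(1-\xi(x))J(x,\xi),\qquad J(x,\xi)=1\{\xi\text{ is not constant on }\cN(x)\}.
\]
This is another rule of the kind we consider. We write $g'=h'$ and $\theta'=\theta(g')$.

\subsection{Properties of neutral lineages}

Let $X_t$ be the walk with generator $\cL$, with semigroup $P_t$ and transition probabilities $p_t(x,y)=k_t(x,y)\mu(y)$. By (A1) and (A2), the weighted graph is roughly isometric to $\Z^2$, with constants depending only on $M$. It therefore satisfies volume doubling and the Poincar\'e inequality. Delmotte's theorem \cite{Del} gives Gaussian bounds and the parabolic Harnack inequality, and hence H\"older continuity; see also \cite{Bar,BH}. (Adding loops makes our walk a constant time change of the walk considered there.) We use these results in the following form. There is $\delta_0>0$ such that, for each $A>0$,
\begin{align}
p_t(x,y)&\le C_A(1+t)^{-1}e^{-A|x-y|/\sqrt{1+t}},\label{H1}\\
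p_t(x,y)&\ge c_A/t\qquad\text{if }t\ge C_A\text{ and }|x-y|\le A\sqrt t,\label{H2}\\
|k_t(x,y)-k_{t'}(x',y)|&\le C\Big(\frac{1+|x-x'|+|t-t'|^{1/2}}{\sqrt t}\Big)^{\delta_0}\frac{e^{-|x-y|/\sqrt t}}{t},\label{H3}
\end{align}
the last for $t\ge1$, $t/2\le t'\le 2t$ and $|x-x'|\le\sqrt t$. By \eqref{H1} and the strong Markov property, $\sup_{u\le t}|X_u-X_0|/\sqrt{1+t}$ has uniformly bounded exponential moments.

Let $\tau$ be the meeting time of two independent walks. Once they meet, they spend expected time at least $c\log t$ together during the next $t$ time units, by \eqref{H2}. Comparing this with the expected time together given by \eqref{H1} yields
\begin{equation}\label{meet}
\P_{x,y}(\tau\le t)\le C\log\big(2+\sqrt t/(1+|x-y|)\big)\big/\log t,\qquad t\ge 2.
\end{equation}

\begin{lemma}[Homogenization]\label{l:hom}
$\Sigma$ is positive definite. For each $\eps>0$ there is $C_\eps$ such that, for every $n\ge C_\eps$, the following holds on an event of $\bP$-probability at least $1-e^{-n^2/C_\eps}$ determined by the tissue within distance $C_\eps n$ of the origin. For $x\in V_0$ and $\eps n^2\le t\le n^2/\eps$, the law of $(X_t-x)/\sqrt t$ given $X_0=x$ is within $\eps$ of $N(0,\Sigma)$ in bounded Lipschitz distance, and $|2\pi\sigma^2m\,t\,k_t(x,x)-1|\le\eps$.
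\end{lemma}

Let $\nu_t(x)$ be the number of particles left at time $t$ when coalescing walks start from all cells of $\cN(x)$. Put $e_t(x)=\sum_yq(x,y)\P_{x,y}(\tau>t)$ and $\kappa=4\pi\sigma^2m$.

\begin{lemma}[Two lineages]\label{l:two}
As $t\to\infty$, $2\av{\mu e_t}\sim\kappa/\log t$ and $\av{\P(\nu_t\ge2)}\le C/\log t$.
\end{lemma}

\begin{lemma}[Three lineages]\label{l:three}
For large $t$, in every tissue,
\[
\P(\nu_t(x)\ge3)\le(\log t)^{-c}\,\P(\nu_t(x)\ge2)+(\log t)^{-2}.
\]
\end{lemma}

In particular $\theta'>0$, since $g'(x,\xi)\ge c\sum_yq(x,y)(1-\xi(x))\xi(y)$.

\subsection{Closure estimate and intuition for main result}

For large $s$, put $a=s(\log s)^{-A_0}$ and $s'=s-a$, where $A_0$ is a large constant. Define
\[
K(x,y)=s^{-1}e^{-|x-y|/\sqrt s},\qquad I(x,\eta)=\min\{K\eta(x),\,K(1-\eta)(x)\}.
\]
Thus $I$ measures the local density of the rarer type. Let $f_0=\mu c_0$.

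\begin{lemma}[Neutral closure]\label{l:clos}
For each observable $f$, the limit \eqref{eq:theta} exists, and $\theta(f_0)=\kappa$. There are numbers $\gamma_s(f)$ with $\gamma_s(f)\log s\to\theta(f)$ and the following property. For large $s$ and each cell $x$, there is an event of $\bP$-probability at least $1-e^{-(\log s)^7}$, determined by the tissue within distance $2\sqrt s$ of $x$, on which
\begin{equation}\label{clos0}
\big|P_a[\E^0_\eta f(\cdot,\xi_{s'})](x)-\gamma_s(f)\,U(x)(1-U(x))\big|\le(\log s)^{-1-c}I(x,\eta)
\end{equation}
for every configuration $\eta$, where $U=P_s\eta$.
\end{lemma}

For the dynamics with selection we use the scales
\[
\ell=\log(1/\beta),\qquad s=\beta^{-1}\ell^{-4},\qquad L=\lceil\sqrt{\ell/\beta}\,\rceil,\qquad r=\theta\beta/\ell .
\]
Then $rL^2\to\theta$ and $L^2/s\sim\ell^5$. Put $g_\beta(x,\xi)=(1-2\xi(x))h_\beta(x,\xi)$.

\begin{lemma}[Good cells]\label{l:good}
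For small $\beta$ one can define a stationary set $\cB$ of \emph{bad} cells as follows. Whether $x$ is bad depends only on the tissue within distance $\ell L$ of $x$, and has probability at most $e^{-\ell^6}$. At every \emph{good} cell $x\notin\cB$:
\begin{enumerate}
\item[(i)] for $f\in\{g,g',f_0,J\}$ and all $\eta$, with $U=P_s\eta$,
\[
\ell\,P_a[\E_\eta f(\cdot,\xi_{s'})](x)=\theta(f)\,U(x)(1-U(x))+o(1)I(x,\eta).
\]
The same holds for $f=g_\beta$ with the constant $\theta$, and for the process $\xi'$ in place of $\xi$;
\item[(ii)] the law of $(X_{tL^2}-x)/L$ given $X_0=x$ is within $o(1)$ of $N(0,t\Sigma)$, uniformly for $t$ in compact subsets of $(0,\infty)$.
\end{enumerate}
\end{lemma}

Here is the heuristic meaning of these estimates. The mutant density follows the Fisher--KPP equation with covariance $\Sigma$ and growth rate $r$, which spreads as $tD_\beta$. The total reproductive value $\sum\mu\xi_t$ has drift and variance proportional to the same quantity $\sum\mu U(1-U)$, with coefficients $\beta\theta/\ell$ and $\kappa/\ell$. The gambler's ruin formula then suggests $\Pi_\beta(x)\approx2\beta\theta\mu(x)/\kappa$. Since $\kappa$ involves only $\sigma^2$ and $m$, eliminating $\theta$ gives \eqref{eq:law}.

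\subsection{Upper bound argument}

Let $\|y\|=(y\cdot\Sigma^{-1}y/2\theta)^{1/2}$ and $d(x,y)=\|x-y\|/L$. Then $L^2D_\beta$ is a $d$-ball of radius $1+o(1)$. We first treat the bad cells as additional sources of mutants, and then show that they are too sparse to help.

\begin{lemma}\label{l:locup}
For each $\eps>0$ there are $p,C>0$ such that, for small $\beta$, all $\eta$ and $x$, and all integers $n\ge0$,
\[
\P_\eta(\xi_{nL^2}(x)=1)\le Ce^{p(1+\eps)n}\big(e^{-p\,d(x,\eta)}+\ell^2e^{-p\,d(x,\cB)}\big).
\]
The same holds for $\xi'$, with $\theta'$ in place of $\theta$ in the definition of $d$.
\end{lemma}

\begin{lemma}\label{l:up}
Let $\eps>0$ and let $\beta$ be small. For almost every tissue and every finite $\xi_0$, almost surely $\xi_t\subset(1+\eps)tD_\beta$ for all large $t$.
\end{lemma}

\subsection{Lower bound argument}

An \emph{$L$-square} is the set of cells above $Lz+[0,L)^2$ for some $z\in\Z^2$. It is a \emph{seed} if at least half of its cells are mutants.

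\begin{lemma}\label{l:loclow}
Let $\eps,\delta>0$, let $T$ be sufficiently large, and then let $\beta$ be small. Suppose that $x_0$ lies in a seed of $\eta$ and that no cell within distance $2\ell L$ of $x_0$ is bad. Then $\P_\eta(\xi_{TL^2}(x)=0)\le\delta$ whenever $d(x,x_0)\le(1-\eps)T$.
\end{lemma}

\begin{lemma}\label{l:low}
Let $\eps>0$ and let $\beta$ be small.
\begin{enumerate}
\item[(i)] For almost every tissue and every finite $\xi_0$, almost surely on survival, $|\xi_t\cap tD_\beta|\ge(1-\eps)|V\cap tD_\beta|$ for all large $t$.
\item[(ii)] With $\bP$-probability at least $1-\beta^2$, every finite configuration that has a seed within distance $2\beta^{-6}$ of the origin survives with probability at least $1-\eps$.
\end{enumerate}
\end{lemma}

\subsection{Establishment of a clone}

Put $\alpha_*=2\theta/\kappa=\theta/(2\pi\sigma^2m)$.

\begin{lemma}\label{l:hal}
Let $\eps>0$ and let $\beta$ be small. Suppose that no cell within distance $\beta^{-7}$ of the origin is bad, and let $x\in V_0$. Then $\Pi_\beta(x)\le(1+\eps)\alpha_*\beta\mu(x)$. Moreover, the process started from $\{x\}$ creates a seed within distance $2\beta^{-6}$ of the origin with probability at least $(1-\eps)\alpha_*\beta\mu(x)$.
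\end{lemma}

\section{Proof of main result}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm}]
Part (b) is the combination of Lemma \ref{l:up} and Lemma \ref{l:low}(i).

The hypothesis of Lemma \ref{l:hal} fails with probability at most $C\beta^{-14}e^{-\ell^6}\le\beta^2$. Suppose that it holds, together with the event in Lemma \ref{l:low}(ii). The strong Markov property at the time a seed appears gives
\[
(1-\eps)^2\alpha_*\beta\mu(x)\le\Pi_\beta(x)\le(1+\eps)\alpha_*\beta\mu(x),\qquad x\in V_0.
\]
This proves (a). The exceptional tissues contribute $O(\beta^2)$ to $\lambda_\beta$, so $\lambda_\beta\sim\alpha_*\beta m=\theta\beta/(2\pi\sigma^2)$. Hence $\log(1/\lambda_\beta)\sim\log(1/\beta)$, and the set \eqref{eq:univ} is a dilation of $D_\beta$ by a factor $1+o(1)$.
\end{proof}

\section{Application to tissue architecture and cancer initiation}\label{sec:app}

We first check the condition $\theta>0$ for the usual rules. Let $\rho=\bE\,w(0)$ be the mean number of cells per unit area.

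\emph{Biased voter rule.} Let $h_\beta(x,\xi)=(1-\xi(x))\sum_yq(x,y)\xi(y)$. Then $\theta=\lim\av{e_t}\log t$, which is positive by Lemma \ref{l:two}. If $q$ is symmetric, we can take $\mu=1$. In that case $\theta=2\pi\sigma^2\rho$, so the clone spreads as the ellipse
\[
y\cdot\Sigma^{-1}y\le4\pi\sigma^2\rho\beta/\log(1/\beta).
\]
On $\Z^2\times\Z_w$ we have $\Sigma=(p_w/2)I$ and $\rho=w$, which recovers \eqref{eq:FGLS}. On an irregular contact graph, the Williams--Bjerknes rule has $q(x,y)=1/\deg y$ on edges and $\mu(x)=1/\deg x$. This includes stacked lattices with free top and bottom layers. In general
\begin{equation}\label{eq:amp}
\lambda_\beta\sim\beta m\lim_{t\to\infty}\av{e_t}/\av{\mu e_t},
\end{equation}
so amplification or suppression of selection is decided by where neighboring lineages are most likely to avoid each other.

\emph{Death--birth rule.} Each cell dies at rate one and is replaced by a neighbor chosen in proportion to fitness. Here $q(x,y)=1/\deg x$ on edges, $\mu(x)=\deg x$, and $g=u(1-u)$ with $u=\sum_yq(x,y)\xi(y)$. Hence $\theta=\lim\av{\tilde e_t}\log t$, where $\tilde e_t(x)=\sum_{y,z}q(x,y)q(x,z)\P_{y,z}(\tau>t)$. The backward equation and reversibility give $\frac{d}{dt}\av{e_t}=2\av{\tilde e_t}-2\av{e_t}$. The left side is integrable and $1/\log t$ is not. So again $\theta=\lim\av{e_t}\log t>0$, and \eqref{eq:amp} holds with these $q$ and $\mu$.

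We now add a second mutation, as in the two-step models of \cite{DFL,FLR,FGLS}. Suppose that each mutant cell initiates cancer at rate $u$, and let $T_u$ be the first time this happens in the clone. Define
\[
\Lambda_\beta=4\pi^2\rho\,\sigma^4\lambda_\beta/\log(1/\lambda_\beta).
\]

\begin{corollary}
Assume $\theta>0$. Let $\eps,y>0$ and let $\beta$ be small. For almost every tissue and every finite $\xi_0$ with positive survival probability,
\[
\limsup_{u\to0}\Big|\P\big((u\Lambda_\beta/3)^{1/3}T_u>y\ \big|\ \text{survival}\big)-e^{-y^3}\Big|\le\eps .
\]
\end{corollary}

\begin{proof}
The ellipse \eqref{eq:univ} has area $\Lambda_\beta/\rho$. By Theorem \ref{thm} and the ergodic theorem, on survival $|\xi_t|/(\Lambda_\beta t^2)$ eventually lies in an interval that shrinks to $1$ as $\beta\to0$. Given the trajectory, $T_u>t$ has probability $\exp(-u\int_0^t|\xi_v|\,dv)$. Now apply bounded convergence.
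\end{proof}

In this regime, tissue architecture and the mode of selection affect the progression of a premalignant clone only through $\rho$, $\sigma^2$ and $\lambda_\beta$.

\section{Proofs of lemmas}\label{sec:proofs}

We often use stationarity to exchange the roles of two cells in a sum under $\bE$. With (A2), this gives for example $\av{P_tF}=\av F$. We also use Hoeffding's inequality for bounded fields with range of dependence $R$. The average over a square of side $D\ge R$ deviates from its mean by $\eps$ with probability at most $2\exp(-c\eps^2D^2/R^2)$.

\subsection{Proof of Lemma \ref{l:hom}}

Steps 1 and 2 are the classical corrector method, see \cite{Bis,BH}. We arrange them so that only finitely many local averages are needed.

\emph{Step 1: Local correctors.} Consider stationary antisymmetric functions $G$ on edges, with squared norm $\av{\sum_yq(x,y)G(x,y)^2}$. Call $G$ solenoidal if $\sum_yq(x,y)G(x,y)=0$ for all $x$. Gradients $\nabla\chi(x,y)=\chi(y)-\chi(x)$ of stationary functions are orthogonal to solenoidal fields. We claim that bounded local gradients and bounded local solenoidal fields span a dense subspace.

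Let $G$ be orthogonal to all bounded local solenoidal fields. One such field is obtained by taking the unit flow around a fixed cycle, multiplying it by a bounded local function that vanishes when the cycle is absent, summing over translates, and dividing by $\mu q$. Testing against these fields shows that $G$ sums to zero on cycles. So $G=\nabla F$ for some $F$ with stationary increments. Next let $v$ be a unit coordinate vector, and test against the sum over $z$ of the unit flows along locally chosen paths from $(z,1)$ to $(z+v,1)$. This shows that $F(v,1)-F(0,1)$ has mean zero. Let $\chi_n(x)$ be $F(x)$ minus the average of $F(z,1)$ over the square of radius $n$ centered at $x$. Then $\chi_n$ is stationary and square integrable, and $\nabla\chi_n\to G$ by the mean ergodic theorem. Thus $G$ is a limit of bounded local gradients, which proves the claim.

Apply the claim to the two coordinates of the field $y-x$. For each $\delta\in\{1,1/2,1/3,\dots\}$ we obtain a bounded local $\chi$ such that $\Phi(x)=x+\chi(x)$ satisfies $\nabla\Phi=G_1+G_2$. Here $G_1$ and $G_2$ are bounded and local, $G_1$ is solenoidal, and $G_2$ has norm at most $\delta$. It follows that $\nabla\Phi$ is within $\delta$ of the projection of $y-x$ orthogonal to gradients. Hence $\Gamma(x)=\sum_yq(x,y)\nabla\Phi\otimes\nabla\Phi$ satisfies $\av\Gamma=\Sigma+O(\delta)$.

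\emph{Step 2: A deterministic limit.} We only consider tissues in which the almost sure identities of Step 1 hold at every cell. Call a sequence of tissues with scales $n\to\infty$ \emph{typical} if
\begin{equation}\label{typ}
n^{-2}\sum_{x\in nQ}\mu(x)F(x)\to m\av F\,|Q|
\end{equation}
for every rational square $Q$ and every $F$ in the countable family consisting of $1$ and, for each $\delta$, of $\Gamma$ and $\sum_yq|G_2|^2$. Typical sequences exist by the ergodic theorem.

Along such a sequence let $u_n(t,y)=n^2k_{tn^2}(x_n,y)$, with $x_n\in V_0$. By \eqref{H1} and \eqref{H3}, a subsequence satisfies $u_n(t,y)-u(t,y/n)\to0$ for a continuous $u$, uniformly for $t$ in compact subsets of $(0,\infty)$. The spectral theorem and \eqref{H1} give $\sum\mu q(\nabla u_n)^2\le C/t^2$. For $\psi\in C_c^\infty(\R^2)$, Taylor expansion gives
\[
\frac d{dt}\,\frac1{n^2}\sum\mu u_n\psi(\Phi/n)=\frac1n\sum\mu u_nD\psi(\Phi/n)\cdot\cL\Phi+\frac1{2n^2}\sum\mu u_nD^2\psi(\Phi/n):\Gamma+O(1/n).
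\]
We have $\cL\Phi=\sum_yqG_2$. Summing by parts, the first term on the right equals
\[
-\frac1{2n}\sum\mu q\,\nabla\big(u_nD\psi(\Phi/n)\big)\cdot G_2 .
\]
By Cauchy--Schwarz, the energy bound and \eqref{typ}, its upper limit in absolute value is at most $C\delta$, with $C$ independent of $\delta$.

Let $n\to\infty$ and then $\delta\to0$. We find that $\partial_tu=\frac12\Sigma:D^2u$ weakly. By \eqref{H1} and \eqref{typ}, $mu(t,\cdot)$ is a probability density that concentrates at the origin as $t\to0$. Taking Fourier transforms identifies it as the density of $N(0,t\Sigma)$. In particular $\Sigma$ is nondegenerate. Both conclusions of the lemma therefore hold eventually along every typical sequence.

\emph{Step 3: Probability bound.} For each $\eps$, there are finitely many pairs $(F,Q)$ and a positive tolerance such that \eqref{typ} within that tolerance implies the conclusions for large $n$. Otherwise a diagonal argument would produce a typical sequence contradicting Step 2. Hoeffding's inequality applied to these finitely many averages finishes the proof. \qed

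\subsection{Proof of Lemma \ref{l:two}}

We use the last-exit method of Dvoretzky and Erd\H os \cite{DE}, averaged over the tissue. For independent walks $X,X'$ started at $x$,
\[
1=\P(X_t=X'_t)+2\int_0^t\sum_zp_u(x,z)^2e_{t-u}(z)\,du .
\]
Since $\sum_x\mu(x)p_u(x,z)^2=\mu(z)^2k_{2u}(z,z)$, averaging gives
\begin{equation}\label{lastexit}
1-O(1/t)=2\int_0^t\big\langle\mu(z)k_{2u}(z,z)e_{t-u}(z)\big\rangle\,du .
\end{equation}
Put $E_t=2\av{\mu e_t}$. As $e_t$ is decreasing, \eqref{H2} and \eqref{lastexit} give $E_t\le C/\log t$. For each $u\ge\log^2t$, Lemma \ref{l:hom} gives $|\kappa u\,k_{2u}(z,z)-1|\le\eps$ outside an event of probability $t^{-2}$. Restricting the integral to these $u$ yields $\limsup E_t\log t\le\kappa$.

For the other direction, use \eqref{lastexit} at time $t'=t\log t$. The range $u\le\log^2t$ contributes at most $CE_t\log\log t=o(1)$. The range $u\ge t'-t$ contributes $O(t/t')=o(1)$. The remaining range contributes at most $(1+\eps)E_t\log t'/\kappa+o(1)$. Hence $\liminf E_t\log t\ge\kappa$.

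Finally, if $\nu_t(x)\ge2$, then by (A1) some edge within a bounded distance of $x$ has endpoints whose walks have not coalesced. So $\av{\P(\nu_t\ge2)}\le CE_t$. \qed

\subsection{Proof of Lemma \ref{l:three}}

Let $X^1,X^2,X^3$ be independent walks started in $\cN(x)$. Put $Z_j=2^{-j}\sup_{u\le4^j}|X^1_u-x|$. Then $Z_j\le Z_{j-1}/2+\Delta_j$, where the $\Delta_j$ have uniformly bounded conditional exponential moments. So there is a constant $A$ such that $\P(\sum_{j\le n}Z_j>An)\le e^{-n}$ for all $n\geq1$.

Consider the powers $n$ of $4$ with $\sqrt{\log t}\le n\le\log_4t$. There are at least $c\log\log t$ of them, and the time intervals $[4^{n/4},4^n)$ are disjoint. Call the path $X^1$ \emph{regular} if $\sum_{j\le n}Z_j\le An$ for all these $n$. Regularity fails with probability at most $Ce^{-\sqrt{\log t}}$.

Fix a regular path and one such $n$. At least $n/4$ indices $j\in(n/2,n]$ have $Z_j\le4A$. Suppose that $X^3$ is within distance $2^{n/2}$ of $x$ at time $4^{n/4}$. By \eqref{H2}, the expected time that it spends together with $X^1$ during $[4^{n/4},4^n)$ is at least $cn$. From any starting point and starting time, that expectation is at most $Cn$ by \eqref{H1}. So $X^3$ meets $X^1$ in this interval with conditional probability at least $c$. The assumption on the position of $X^3$ fails with probability at most $C\exp(-2^{n/4})$.

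Therefore $X^3$ avoids a regular path until time $t$ with probability at most $(\log t)^{-c}$. Given $X^1$, this event is independent of $X^2$. The three walks thus avoid each other with probability at most
\[
(\log t)^{-c}\,\P(X^1\text{ avoids }X^2\text{ until time }t)+Ce^{-\sqrt{\log t}}.
\]
Sum over triples in $\cN(x)$ and decrease $c$. \qed

\subsection{Proof of Lemma \ref{l:clos}}

Put $b=s(\log s)^{-3A_0}$ and $t=s-a-b$. Start coalescing walks from $\cN(y)$, and put $F_j(y)=\P(\nu_b(y)\ge j)$. When $\nu_b(y)=2$, the set $\cN(y)$ is divided into two classes, with particles at cells $v$ and $v'$. Let $f_1$ be the value of $f(y,\cdot)$ when the first class is mutant and the second is normal, and let $f_2$ be the value in the opposite case. Define
\[
F_f(y)=\E[f_1+f_2;\ \nu_b(y)=2],\qquad\gamma_s(f)=\av{F_f}.
\]
By Lemma \ref{l:two}, $|\gamma_s(f)|\le C/\log s$. Exchanging the two types leaves $F_f$ and $U(1-U)$ unchanged. So it suffices to prove \eqref{clos0} with $K\eta(x)$ in place of $I(x,\eta)$.

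\emph{Step 1: Reduction to two lineages.} Sample $y$ from $p_a(x,\cdot)$, run the coalescing walks from $\cN(y)$ for time $b$, and then for a further time $t$. By duality, the first term in \eqref{clos0} is the expectation of $f(y,\cdot)$ evaluated at the types read from $\eta$. This value is zero unless some particle ends in $\eta$. By \eqref{H1},
\begin{equation}\label{dom}
P_u\eta(v)\le Ce^{|v-x|/\sqrt s}K\eta(x),\qquad s/4\le u\le s .
\end{equation}
Discard the event that at time $b$ some particle is farther than $\sqrt a\log s$ from $x$, or two distinct particles are within $\sqrt b/\log s$ of each other. By \eqref{H1} and \eqref{dom}, this event has probability $O((\log s)^{-2})$ and contributes $O((\log s)^{-2})K\eta(x)$. The remaining outcomes with $\nu_b\ge3$ contribute $O(P_aF_3(x))K\eta(x)$.

When $\nu_b=2$, the conditional expectation is
\[
f_1\P_{v,v'}\big(\eta(X_t)=1,\eta(X'_t)=0,\tau>t\big)+f_2\P_{v,v'}\big(\eta(X_t)=0,\eta(X'_t)=1,\tau>t\big),
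\]
where $X$ and $X'$ are independent. Without the condition $\tau>t$, each probability equals $U(x)(1-U(x))+O((\log s)^{-2})K\eta(x)$. This follows from \eqref{H3} if $A_0$ is large.

\emph{Step 2: Removing the condition $\tau>t$.} We claim that
\begin{equation}\label{nomeet}
\P_{v,v'}(\tau\le t,\ \eta(X_t)=1)\le C(\log s)^{-1/3}K\eta(x).
\end{equation}
By \eqref{meet}, $\P_{v,v'}(\tau\le t)\le C\log\log s/\log s$. For a meeting before time $t/2$, apply \eqref{dom} at time $t/2$ and use Cauchy--Schwarz.

For a meeting in $[t/2,t]$ we reverse time. The probability of such a meeting together with $(X_t,X'_t)=(z,z')$ is
\[
\mu(z)\mu(z')\,\E_{z,z'}\big[k_{t/2}(X_{t/2},v)\,k_{t/2}(X'_{t/2},v');\ \tau\le t/2\big]\le CK(x,z)K(x,z')\,\P_{z,z'}(\tau\le t)^{1/2},
\]
by \eqref{H1} and Cauchy--Schwarz. Now sum over $z'$. The cells within $\sqrt s/\log s$ of $z$ have $K(x,\cdot)$-mass $O((\log s)^{-2})$, and \eqref{meet} applies to all the others. Summing over $z\in\eta$ gives \eqref{nomeet}.

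Together with Lemma \ref{l:three}, Steps 1 and 2 bound the left side of \eqref{clos0} by
\begin{equation}\label{err}
C\big[(\log s)^{-2}+(\log s)^{-c}P_aF_2(x)+|P_aF_f(x)-\av{F_f}|\big]K\eta(x).
\end{equation}

\emph{Step 3: Spatial averaging.} Let $F$ be $F_f$ or $F_2$. Stopping the walks when they move too far shows that $F$ is uniformly within $C/s$ of a stationary function $\tilde F$ that depends only on the tissue within distance $\sqrt b\log s$. Tile the plane by squares of side $D=\lceil\sqrt s(\log s)^{-A_0}\rceil$. Consider the event that
\[
\Big|D^{-2}\sum_{y\in Q}\mu(y)\big(\tilde F(y)-\av{\tilde F}\big)\Big|\le(\log s)^{-2}
\]
for both choices of $F$ and every tile $Q$ within distance $\sqrt s$ of $x$. By Hoeffding's inequality, it fails with probability at most $\exp(-c(\log s)^{A_0-6})$.

On this event we replace $k_a(x,\cdot)$ on each tile by one of its values. By \eqref{H3} and symmetry of $k_a$, the total error is $O((D/\sqrt a)^{\delta_0})$. The more distant tiles are negligible by \eqref{H1}. Thus $|P_aF(x)-\av F|\le C(\log s)^{-2}$ if $A_0$ is large. Since $\av{F_2}\le C/\log s$, the bound \eqref{err} implies \eqref{clos0}.

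\emph{Step 4: Existence of the limit.} Put $H_u(f)=\av{\E^0_{1/2}f(\cdot,\xi_u)}$. For $u\ge s$, apply \eqref{clos0} to $\eta=\xi_{u-s'}$ and average. This gives
\[
H_u(f)=\gamma_s(f)\,\omega_{s,u}+O((\log s)^{-1-c}),
\]
where $\omega_{s,u}$ does not depend on $f$. By Lemmas \ref{l:two} and \ref{l:three},
\[
H_u(f_0)=\tfrac12\av{\mu e_u}\sim\frac{\kappa}{4\log u},\qquad\gamma_s(f_0)=2\av{\mu e_b}+O(\av{F_3})\sim\frac\kappa{\log s}.
\]
Consequently
\[
H_u(f)/H_u(f_0)=\gamma_s(f)/\gamma_s(f_0)+O((\log s)^{-c}),\qquad s\le u\le s^2 .
\]
The errors are summable along $s,s^2,s^4,\dots$. So the left side is Cauchy as $u\to\infty$, and both ratios converge to the same limit. The remaining assertions follow. \qed

\subsection{Proof of Lemma \ref{l:good}}

Choose $\eps_\beta\to0$ so slowly that $C_{\eps_\beta}\le\ell$ in Lemma \ref{l:hom}. Call $x$ good if the event of that lemma, with $n=L$, occurs at the column of $x$, and the events of Lemma \ref{l:clos} occur at $x$ for $g,g',f_0$ and $J$. This gives (ii) and the stated locality and probability bounds. It remains to compare the process with the neutral one.

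Let $BF(x)=\sum_{y\in\cN(x)}F(y)$, so that $|g_\beta|\le CB\xi$. The mean $\bar\xi_t=\E\xi_t$ satisfies
\begin{equation}\label{mean}
\bar\xi_t=P_t\bar\xi_0+\beta\int_0^tP_{t-u}\,\E g_\beta(\cdot,\xi_u)\,du .
\end{equation}
Hence $\bar\xi_t\le Q_t\bar\xi_0$, where $Q_t=e^{t(\cL+C\beta B)}$. Expand $Q_t$ in powers of $\beta$ for $s/2\le t\le s$. In a product $P_{t_0}BP_{t_1}\cdots BP_{t_n}$, one of the times is at least $t/(n+1)$. Use the pointwise bound \eqref{H1} for that factor, and exponentially weighted row or column sums for the others. The product is then at most $C^{n+1}(n+1)K$, and so
\begin{equation}\label{Q}
0\le Q_t-P_t\le C\beta sK,\qquad s/2\le t\le s .
\end{equation}

By duality, changing $\xi$ at $z$ changes $\E^0_\xi f(y,\xi_u)$ by at most $C(BP_u)(y,z)$. Duhamel's formula for the two particle systems therefore gives
\[
|\E_\eta f(y,\xi_{s'})-\E_\eta^0f(y,\xi_{s'})|\le C\beta\int_0^{s'}BP_{s'-u}BQ_u\eta(y)\,du\le C\beta s\,K\eta(y).
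\]
The same bound holds with $1-\eta$ on the right. Since $P_aK\le CK$, $\beta s=\ell^{-4}$ and $\log s\sim\ell$, part (i) follows from Lemma \ref{l:clos}. The argument applies equally to $\xi'$. The statement for $g_\beta$ follows from $|g_\beta-g|\le o(1)J$. \qed

\subsection{Proof of Lemma \ref{l:locup}}

Let $W(y)$ be the average of $\exp(2\theta\,\varphi\cdot(y-x)/L)$ over the ellipse $\{\varphi:2\theta\,\varphi\cdot\Sigma\varphi=1\}$, with respect to arc length. This ellipse is the unit circle of the norm dual to $\|\cdot\|$. Hence
\begin{equation}\label{W}
W(x)=1,\qquad W(y)\ge c_\eps e^{2\theta(1-\eps)d(x,y)} .
\end{equation}
Since $\log W$ is $C/L$-Lipschitz, each of $KW$, $BW$ and $P_tW$ for $t\le L^2$ is at most $CW$. By Lemma \ref{l:good}(ii) and \eqref{H1}, $P_{L^2}W\le(e^\theta+o(1))W$ at good cells.

Let $\tilde W$ be a multiple of $W$ such that $\bar\xi_0\le\tilde W$ everywhere and $\tilde W\ge\ell^2$ on $\cB$. The initial configuration may be random. We show that
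\begin{equation}\label{onestep}
\bar\xi_{L^2}\le e^{2\theta(1+\eps)}\tilde W .
\end{equation}
Let $S(t)=\sup_{v\le t}\sup_y\bar\xi_v(y)/\tilde W(y)$, which is finite by \eqref{W}. Let $t\le L^2$. In \eqref{mean}, the ranges $u\le s'$ and $u\ge t-a$ contribute at most $C\beta sS(t)\tilde W$. In the remaining range write $u=v+s'$ and $P_{t-u}=P_{t-v-s}P_a$. Lemma \ref{l:good}(i) and the Markov property at time $v$ give
\[
P_a\E g_\beta(\cdot,\xi_{v+s'})\le\ell^{-1}\big(\theta P_s\bar\xi_v+o(1)K\bar\xi_v\big)+C\ell^{-2}\tilde W,
\]
where the last term covers the bad cells. Since $\beta L^2\sim\ell$,
\[
\bar\xi_t\le P_t\bar\xi_0+r\int_0^tP_{t-v}\bar\xi_v\,dv+o(1)(1+S(t))\tilde W .
\]
Gronwall's inequality gives $S(L^2)\le C$. Iterating the last display then gives $\bar\xi_{L^2}\le e^{rL^2}P_{L^2}\tilde W+o(1)\tilde W$. This proves \eqref{onestep} at good cells, and at bad cells it is trivial.

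Take the smallest multiple of $W$ that is at least $1$ on $\eta$ and at least $\ell^2$ on $\cB$. Apply \eqref{onestep} $n$ times and evaluate at $x$. By \eqref{W} we obtain the lemma with $p=2\theta(1-\eps)$, after renaming $\eps$. \qed

\subsection{Proof of Lemma \ref{l:up}}

\emph{Step 1: A bound valid in every tissue.} Put $n_0=\lceil\ell^2\rceil$, $t_0=n_0L^2$ and $R=\beta^{-2}$. Tile the plane by boxes of side $R$. Call a box \emph{defective} if a bad cell lies within distance $AR$ of it, where $A$ is a large constant. Define the cost
\[
\tilde d(x,y)=\begin{cases}\beta^2d(x,y),&\text{if $x$ is in a defective box and }|x-y|\le R,\\ d(x,y),&\text{otherwise.}\end{cases}
\]
We claim that, for all $x$ and $\eta$,
\begin{equation}\label{lin}
\P_\eta(\xi_{t_0}(x)=1)\le Ce^{p(1+\eps)n_0}\sum_{y\in\eta}e^{-p\tilde d(x,y)} .
\end{equation}
If no mutant lies within distance $R$ of $x$, this follows from the light cone bound, because $t_0=o(R)$. Suppose that some mutant lies within distance $R$. If the box of $x$ is not defective, apply Lemma \ref{l:locup}, whose second term is then smaller than its first. If the box is defective, the right side of \eqref{lin} exceeds one.

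Let $\Delta(x)$ be the infimum of the total costs of sequences of cells leading from $x$ to $\xi_0$. The bound \eqref{lin} is linear in $\eta$, so it can be iterated. Since $\sum_xe^{-\eps p\tilde d(x,y)}\le C\beta^{-6}\le e^{\eps pn_0/2}$, we obtain
\[
\sum_x\P(\xi_{nt_0}(x)=1)\,e^{p(1-\eps)\Delta(x)}\le|\xi_0|\,e^{p(1+2\eps)n_0n}.
\]
By the Borel--Cantelli lemma, for all large $n$ every $x\in\xi_{nt_0}$ satisfies $(1-\eps)\Delta(x)\le(1+3\eps)n_0n$.

\emph{Step 2: Defective boxes give little help.} We show that almost surely $\Delta(x)\ge(1-\eps)d(x,0)$ for all but finitely many $x$. Suppose that $|x|$ is large and that a sequence from $x$ to $\xi_0$ has cost less than $(1-\eps)d(x,0)$. Its Euclidean length is at most $C\beta^{-2}|x|$. Let $j$ be the number of distinct defective boxes that it visits.

Whenever the sequence enters a defective box, skip to its last visit to that box. Each skip, together with a possible discounted step after it, has $d$-length at most $CR/L$. Thus $d(x,\xi_0)$ exceeds the cost by at most $CjR/L$, and so $j\ge c|x|/R$.

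List the $j$ boxes in the order of their first appearance, starting from $\xi_0$. In units of $R$, the successive displacements, beginning at the origin, have total length at most $C\beta^{-2}j$. There are at most $(C\beta^{-2})^{2j}$ such lists. Defective boxes have a bounded range of dependence in these units, so a given list is entirely defective with probability at most $e^{-c\ell^5j}$. For small $\beta$ the product is summable in $j$. Hence $j$, and with it $|x|$, is almost surely bounded.

Steps 1 and 2 prove the lemma at the times $nt_0$, with $C\eps$ in place of $\eps$. By the light cone bound and Borel--Cantelli, the clone advances by $o(n)$ during $[nt_0,(n+1)t_0]$. \qed

\subsection{Proof of Lemma \ref{l:loclow}}

Constants in this proof may depend on $T$. Let $U_t=P_s\xi_t$ for $t\le TL^2$. Then
\[
U_t=P_tU_0+\beta\int_0^tP_{s+t-u}\,g_\beta(\cdot,\xi_u)\,du+N_t,
\]
where $N_t$ is a stochastic integral against the compensated flips. Suppose that $y$ is within distance $\ell L$ of $x_0$. By \eqref{H1}, the kernels $p_u(y,\cdot)$ with $u\le2TL^2$ give mass at most $Ce^{-\ell}$ to $\cB$, so bad cells are negligible below.

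Using $c_\beta\le CJ$, then \eqref{H1}, and then Lemma \ref{l:good}(i) for $u\ge s'$, we get
\begin{align*}
\E N_t(y)^2&=\int_0^t\sum_zp_{s+t-u}(y,z)^2\,\E c_\beta(z,\xi_u)\,du\\
&\le C\int_0^t\frac{P_{s+t-u}\E J(\cdot,\xi_u)(y)}{s+t-u}\,du\le\frac{Cs}{s+t}+\frac{C\log\ell}{\ell}.
\end{align*}
In the drift, the range $u\le s'$ contributes $O(\beta s)$. The rest is
\[
\beta\int_0^{(t-s')_+}P_{t-v}P_a\,g_\beta(\cdot,\xi_{v+s'})\,dv .
\]
Replace the integrand by its conditional expectation given $\cF_v$. The differences are bounded, and they are orthogonal when their times differ by at least $s$. So the mean square error is at most $C\beta^2sL^2=O(\ell^{-3})$. Lemma \ref{l:good}(i) now gives
\begin{equation}\label{kpp}
U_t=P_tU_0+r\int_0^tP_{t-v}[U_v(1-U_v)]\,dv+R_t,\qquad\E|R_t(y)|\le o(1)+C\sqrt{s/(s+t)} .
\end{equation}
The equation itself shows that $|R_t|\le C$ at all cells.

Let $\hat U$ solve \eqref{kpp} with $R=0$ and the same initial value. The function $u(1-u)$ is $1$-Lipschitz on $[0,1]$, so
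\[
\E|U_t-\hat U_t|\le\E|R_t|+r\int_0^te^{r(t-v)}P_{t-v}\E|R_v|\,dv .
\]
At $t=TL^2-s$, the right side is $o(1)$ at every $x$ with $d(x,x_0)\le T$.

Since $x_0$ lies in a seed, \eqref{H2} gives $\hat U_{L^2}\ge P_{L^2+s}\eta\ge c_1$ within distance $L$ of $x_0$, where $c_1>0$ does not depend on $T$. Fix a smooth nonzero $\phi_0$ with $0\le\phi_0\le c_1$, supported in the unit disk. Let $\phi$ solve
\[
\partial_t\phi=\tfrac12\Sigma:D^2\phi+\theta\phi(1-\phi),\qquad\phi(0,\cdot)=\phi_0 .
\]
This solution is Lipschitz on $[0,T]\times\R^2$. By Lemma \ref{l:good}(ii), the function $\phi(t/L^2,(\cdot-x_0)/L)$ satisfies the integral equation in \eqref{kpp}, with its own initial value and with an error that is $o(1)$ at good cells. The same Gronwall bound and the comparison principle for that equation give
\[
\hat U_{TL^2-s}(x)\ge\phi\big(T-1,(x-x_0)/L\big)-o(1).
\]
By the spreading theorem of Aronson and Weinberger \cite{AW}, $\phi(t,\cdot)\to1$ uniformly on $\{\|y\|\le(1-\eps/2)t\}$ as $t\to\infty$. Finally, \eqref{mean} gives $\bar\xi_{t+s}=\E U_t+O(\beta s)$. Choosing $T$ large and then $\beta$ small proves the lemma. \qed

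\subsection{Proof of Lemma \ref{l:low}}

We may assume $\eps<1/4$. We choose a large integer $N$, then a small $\delta$, then a large multiple $T$ of $N$, and finally a small $\beta$.

\emph{Step 1: Blocks.} Divide the tissue into square blocks of side $TL/N$, indexed by $z\in\Z^2$. Step $n$ refers to time $nTL^2$. A block is \emph{full} if at most a fraction $\eps$ of its cells are normal. A full block contains a seed. A block is \emph{unsound} if a bad cell lies within distance $3\ell L$ of it. Unsoundness has probability at most $e^{-\ell^5}$ and range of dependence at most $C\ell$ blocks. Hence
\begin{equation}\label{unsound}
\bP(\text{$j$ given distinct blocks are all unsound})\le e^{-\ell^2j}.
\end{equation}
Let $\mathcal K=\{z\in\Z^2:\|z\|\le(1-2\eps)N\}$. For large $N$, cells in blocks whose indices differ by an element of $\mathcal K$ are within $d$-distance $(1-\eps)T$.

Say that a cell $x$ is \emph{exposed} at step $n+1$ if its dependency set, traced back to step $n$, leaves the ball of radius $ATL$ around $x$. Follow the neutral lineage of the first particle that leaves. With probability at least $1/2$, it ends outside the concentric ball of half the radius. By duality, the probability of exposure is therefore at most $2\P_\eta(\xi'_{TL^2}(x)=1)$, where $\eta$ is the complement of the smaller ball. If $A$ is a large constant, independent of $T$, and no bad cell is within distance $\ell L$ of $x$, then Lemma \ref{l:locup} bounds this by $Ce^{-T}+o(1)$.

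Say that the site $(z,n)$ \emph{fails} if block $z$ is sound and contains a seed at step $n$, but in some block of $z+\mathcal K$ more than a fraction $\eps$ of the cells are normal or exposed at step $n+1$. Given the configuration at step $n$, this event depends only on the arrows and marks within $CN$ blocks of $z$. By Lemma \ref{l:loclow} and Markov's inequality, its conditional probability can be made as small as we wish by taking $T$ large and $\beta$ small. The range $CN$ does not grow with $T$. Passing to a well-separated subset and conditioning step by step, we can therefore arrange that
\begin{equation}\label{fail}
\P(\text{$j$ given distinct sites with steps}\ge n_0\text{ all fail}\mid\cF_{n_0TL^2})\le\delta^j
\end{equation}
in every tissue. Call $(z,n)$ \emph{closed} if it fails or $z$ is unsound, and \emph{open} otherwise. If $(z,n)$ is open and contains a seed, then every block of $z+\mathcal K$ is full at step $n+1$.

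\emph{Step 2: Paths around closed sites.} A \emph{chain} of length $j\ge1$ at $(z,n)$ is a sequence of sites $(z_i,n_i)_{i\le j}$ with pairwise distinct $z_i$, such that
\[
|z_1-z|\le A_1j,\quad|n_1-n|\le j,\quad|z_{i+1}-z_i|\le A_1,\quad|n_{i+1}-n_i|\le1 .
\]
Here $A_1$ is a large constant depending on $N$. There are at most $C_N^j$ such chains. A chain is \emph{blocking} if at least half of its sites are closed.

Suppose that $(z_0,n_0)$ contains a seed, and that no chain at $(z_0,n_0)$ with all steps $\ge n_0$ is blocking. Let $(z,n)$ be a site with no blocking chain, put $n'=n-n_0>0$, and assume that
\begin{equation}\label{cone}
\|z-z_0\|\le(1-3\eps)Nn',\qquad|z-z_0|_\infty\ge n'.
\end{equation}
We claim that $(z,n)$ is full. The argument is the Lipschitz percolation construction of \cite{DDGHS}.

Say that the first coordinate of $z-z_0$ has modulus at least $n'$. For $0\le i\le n'$ and heights $k\ge0$, consider the sites
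\[
[i,k]=\big(z_0+\lfloor i(z-z_0)/n'\rfloor+(0,k),\ n_0+i\big).
\]
They lie above distinct blocks. A \emph{ladder} is a self-avoiding path that starts at height $0$, in which each move is either from a closed $[i,k]$ to $[i,k+1]$, or from any $[i,k]$ with $k\ge1$ to $[i\pm1,k-1]$. If a ladder ends at a positive height, then at least half of its moves are upward. If it also ends in column $0$ or $n'$, the sites from which its moves are made form a blocking chain at $(z_0,n_0)$ or at $(z,n)$. This has been excluded.

Let $H(i)$ be the greatest height reached by a ladder in column $i$. Then $H(0)=H(n')=0$. The diagonal moves and loop erasure show that $H$ is finite and that $|H(i+1)-H(i)|\le1$. Each site $[i,H(i)]$ is open, by maximality. For large $N$, consecutive blocks along this path differ by an element of $\mathcal K$. The claim follows by induction on $i$.

\emph{Step 3: Most sites have no blocking chain.} Average over both the tissue and the dynamics. By \eqref{unsound} and \eqref{fail}, any $j$ sites above distinct blocks are all closed with probability at most $(2\delta)^j$. Put
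\[
\delta_1=\sum_{j\ge1}(2C_N)^j(2\delta)^{j/4},
\]
which tends to zero with $\delta$. Fix a square of blocks centered at the origin that contains $\{\|z\|\le Nn\}$ and has side $CNn$. The probability that one of its sites at step $n$ has a blocking chain longer than $\sqrt n$ is summable in $n$.

Divide the square into $O(n)$ classes, each with of order $n$ elements spaced at least $5A_1\sqrt n$ apart. Within a class, chains of length at most $\sqrt n$ at different sites use different blocks. So $i$ given sites of a class all have short blocking chains with probability at most $\delta_1^i$. For any fixed $\eps'>0$ and a class of size $n''$, the probability that more than $\eps'n''$ sites have one is at most $2^{n''}\delta_1^{\eps'n''}\le2^{-n''}$, if $\delta$ is small. By Borel--Cantelli, for all large $n$, at most a fraction $\eps$ of the sites $(z,n)$ with $\|z\|\le Nn$ have a blocking chain.

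Let $\mathcal G$ be the event that some site $(z_0,n_0)$ satisfies the hypothesis of Step 2. For large $N$ and $n$, condition \eqref{cone} excludes at most a fraction $C\eps$ of the ball $\|z\|\le Nn$. The numbers of cells in different blocks differ by a factor of at most $M$. Hence, almost surely on $\mathcal G$,
\begin{equation}\label{dens}
|\xi_t\cap tD_\beta|\ge(1-C\eps)|V\cap tD_\beta|\qquad\text{for all large }t\in TL^2\mathbb N,
\end{equation}
where $C$ does not depend on $\eps$.

\emph{Step 4: Safe blocks.} Call $z$ \emph{safe} if in every chain at $z$, fewer than a quarter of the blocks are unsound. This is a property of the tissue alone. By \eqref{unsound}, a block is unsafe with probability at most $Ce^{-\ell^2/4}$. If a safe block contains a seed at step $n_0$, then by \eqref{fail} the event $\mathcal G$ has conditional probability at least $1-\delta_1$. With $\bP$-probability at least $1-\beta^2$, all blocks within distance $3\beta^{-6}$ of the origin are safe. Since \eqref{dens} implies survival, this proves (ii).

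We next show that almost surely there is no infinite path of unsafe blocks, where blocks that touch are adjacent. Assign to each unsafe block a witnessing chain, of length $j$ say, and the ball of radius $2A_1j$ centered at the block, which contains that chain. Suppose that an unsafe path leads from $z$ to distance $n$. Take a shortest sequence of these balls that starts with the ball at $z$, ends with a ball centered at distance at least $n$ from $z$, and in which consecutive balls intersect. Nonconsecutive balls are disjoint.

Let $j$ now be the total length of the corresponding chains, so that $j\ge n/(4A_1)$. Using either the even or the odd balls, we see that the chains contain at least $j/8$ distinct unsound blocks. The number of choices for the centers and the chains is at most $C^j$. By \eqref{unsound}, the probability is at most $\sum_{j\ge n/(4A_1)}(2C)^je^{-\ell^2j/8}$, which tends to zero.

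\emph{Step 5: Conclusion.} A clone confined to a bounded set dies out almost surely. So a surviving clone visits an infinite connected set of blocks, and by Step 4 it enters infinitely many safe blocks. After each first entry, there is probability at least $c(\beta)>0$ that, up to the second following step, the only events near that block are prescribed arrows copying the mutant to all its cells. Thus the conditional probability of $\mathcal G$ is bounded below along a sequence of stopping times tending to infinity. By L\'evy's zero--one law, $\mathcal G$ occurs almost surely on survival.

Finally, choose an integer $n$ with $t_1=TL^2/n\le\eps$, and apply the result to the process restarted at each of the times $0,t_1,\dots,(n-1)t_1$. This gives \eqref{dens} along $t_1\mathbb N$. Almost surely, for all large $t$ in this grid, at most $C\eps|V\cap tD_\beta|$ arrows and marks occur in $tD_\beta$ during $[t,t+t_1]$. This proves (i), after renaming $\eps$. \qed

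\subsection{Proof of Lemma \ref{l:hal}}

\emph{Step 1: The size of the interface.} For finite $\eta$, put $Y(\eta)=\beta\sum\mu\eta$ and
\[
\cI_t(\eta)=\sum\mu\,P_t\eta\,(1-P_t\eta)=\sum_{y,z}\mu(y)\mu(z)k_{2t}(y,z)\,\eta(y)(1-\eta(z)).
\]
This equals $\sum\mu\,\eta\,(1-P_{2t})\eta$. By the spectral theorem, $\cI_t$ is increasing in $t$ and $\cI_t/t$ is decreasing. Write $\cI=\cI_s$. We need three bounds:
\begin{equation}\label{three}
\cI\ge c\ \text{ if }\eta\ne\varnothing,\qquad\cI\ge c\ell^{-5}Y/\beta\ \text{ if $\eta$ has no seed},\qquad\sum_y\mu(y)I(y,\eta)\le C\cI .
\end{equation}
The first holds because $\cI\ge\cI_1$ and some edge joins the two types. For the second, \eqref{H2} applied within each $L$-square gives $\cI_{L^2}\ge cY/\beta$, and $\cI\ge(s/L^2)\cI_{L^2}$. For the third, $I\le C\,K\eta\cdot K(1-\eta)$, so the sum is at most
\[
Cs^{-1}\sum_{y,z}\eta(y)(1-\eta(z))e^{-|y-z|/(2\sqrt s)} .
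\]
By \eqref{H2}, the number of such pairs with $|y-z|\le j\sqrt s$ is at most $Cj^2s\,\cI_{j^2s}\le Cj^4s\,\cI$. Summing over $j$ gives the bound.

Call $\eta$ \emph{admissible} if it is nonempty and lies within distance $\beta^{-6}$ of the origin. For such $\eta$, sum Lemma \ref{l:good}(i) over all cells with weights $\mu$. At bad cells both sides of that identity are $O(\ell)K\eta$, by \eqref{Q}, and these cells are so distant that their total contribution is $o(1)$. By \eqref{three},
\begin{equation}\label{summed}
\ell\,\E_\eta\sum_y\mu(y)f(y,\xi_{s'})=(\theta(f)+o(1))\,\cI(\eta),\qquad f\in\{g,f_0,J\}.
\end{equation}

\emph{Step 2: A delayed martingale identity.} Write $Y_t=Y(\xi_t)$. By (A2), the arrows give $Y_t$ no drift. Its jumps have size at most $C\beta$ and total rate at most $CY_t/\beta$, and its drift is at most $C\beta Y_t$ in absolute value. Hence
\begin{equation}\label{mom}
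\E Y_{s'}=(1+O(\beta s))Y_0,\qquad\E Y_{s'}^2\le C(Y_0^2+\beta sY_0).
\end{equation}
Apply Freedman's inequality \cite{Fre} to the process stopped when it has moved by $(1+Y_0)/\ell$. Since $\beta s=\ell^{-4}$, this gives
\begin{equation}\label{conc}
\P\big(|Y_{s'}-Y_0|>(1+Y_0)/\ell\big)\le2e^{-c\ell^2}.
\end{equation}

For fixed $\alpha>0$ and $n\ge1$, let $\psi$ be one of the functions
\[
\psi_0(y)=\log(1+\alpha y),\qquad\psi_n(y)=1-(1+\alpha y/n)^{-n}.
\]
They satisfy $\psi(0)=0$ and $\psi'(0)=\alpha$, and
\[
-\psi_0''/\psi_0'\le\alpha,\qquad-\psi_n''/\psi_n'=\alpha(n+1)/(n+\alpha y).
\]
Also $|\psi''|+|\psi'''|\le C\psi'/(1+y)$ and $\psi'\ge c(1+y)^{-C}$. By Taylor expansion, the generator applied to $\psi(Y)$ is
\[
\Psi(\xi)=\beta^2\sum_y\mu(y)\big[\psi'(Y)\,g+\tfrac12\psi''(Y)\,f_0+o(1)\psi'(Y)\,J\big](y,\xi).
\]
Let $\eta$ be admissible, and evaluate $\E_\eta\Psi(\xi_{s'})$. Outside the event in \eqref{conc}, we may replace $\psi'$ and $\psi''$ by their values at $Y_0$, with error $O(\psi'(Y_0)/\ell)$. This error is absorbed by the term with $J$. On that event, Cauchy--Schwarz and \eqref{mom} bound the contribution by $\beta^{-C}e^{-c\ell^2}$. This is negligible, because $\psi'(Y_0)\cI\ge\beta^C$. So \eqref{summed} gives
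\[
\E_\eta\Psi(\xi_{s'})=\frac{\kappa\beta^2}{2\ell}\,\cI(\eta)\big[\alpha_*\psi'+\psi''+o(1)\psi'\big](Y_0).
\]

Start now from $\{x\}$. By \eqref{mom}, $\E\psi(Y_{s'})=(\alpha+o(1))\beta\mu(x)$. Let $S_0$ be the minimum of $\beta^{-5}$ and the first time at which $\xi_t$ is not admissible. For any stopping time $S\le S_0$, apply Dynkin's formula between $s'$ and $S+s'$, and the Markov property at each time $t<S$. We obtain
\begin{equation}\label{dynkin}
\E\psi(Y_{S+s'})=(\alpha+o(1))\beta\mu(x)+\frac{\kappa\beta^2}{2\ell}\,\E\int_0^S\cI(\xi_t)\big[\alpha_*\psi'+\psi''+o(1)\psi'\big](Y_t)\,dt .
\end{equation}
By the light cone bound, the clone leaves the ball of radius $\beta^{-6}$ by time $\beta^{-5}$ with probability $o(\beta)$.

\emph{Step 3: Lower bound.} Take $\alpha<\alpha_*$, and let $S$ be the minimum of $S_0$ and the first time a seed appears. With $\psi=\psi_0$, the integrand in \eqref{dynkin} is at least $c\ell^{-5}$ by \eqref{three}, and the left side is at most $C\ell$. Hence $\E S\le C\beta^{-2}\ell^7$, and so $\P(S=\beta^{-5})=o(\beta)$.

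Next take $\psi=\psi_n$ with $\alpha(n+1)/n<\alpha_*$. The integrand is nonnegative and $\psi_n\le1$, so
\[
\P(\xi_S\ne\varnothing)\ge\E\psi_n(Y_{S+s'})\ge(\alpha+o(1))\beta\mu(x).
\]
Apart from an event of probability $o(\beta)$, a clone that is alive at time $S$ has a seed within distance $2\beta^{-6}$ of the origin. Letting $\alpha\uparrow\alpha_*$ proves the second assertion.

\emph{Step 4: Upper bound.} Take $\alpha>\alpha_*$ and a large $y_0$. Choose $n$ with $\alpha(n+1)/(n+\alpha y_0)>\alpha_*$, and let $S$ be the minimum of $S_0$ and the first time that $Y_t\ge y_0$. With $\psi=\psi_n$, the integrand in \eqref{dynkin} is at most $-c$. Therefore
\[
\E\psi_n(Y_{S+s'})+c\beta^2\ell^{-1}\E S\le(\alpha+o(1))\beta\mu(x).
\]
In particular $\P(S=\beta^{-5})=o(\beta)$. By \eqref{conc} and the strong Markov property,
\[
\E\psi_n(Y_{S+s'})\ge(\psi_n(y_0)-o(1))\,\P(Y_S\ge y_0),
\]
and $\psi_n(y_0)\ge\alpha y_0/(1+\alpha y_0)$. It follows that
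\[
\Pi_\beta(x)\le\P(Y_S\ge y_0)+o(\beta)\le\big(\alpha+1/y_0+o(1)\big)\beta\mu(x).
\]
Letting $y_0\to\infty$ and $\alpha\downarrow\alpha_*$ completes the proof. \qed

\end{document}
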